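# One witness suffices: a short proof of the block Schreier partition theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the two main theorems of Farmaki and Negrepontis's *Block combinatorics* from first principles. The partition theorem takes about a page, including a proof of Hindman's theorem. The only tool is a diagonal lemma, after which a family with one member in the appropriate tail has a member in every refinement. The Cantor–Bendixson criterion for trees then follows from a direct comparison of ranks, which also decides a boundary case left undecided in the original.

## 1. Statements

A *block* is a nonempty finite subset of $\mathbb N=\{1,2,\dots\}$. For blocks, $x<y$ means $\max x<\min y$. A *block sequence* is an increasing sequence of blocks. The letters $s,t$ denote finite block sequences, possibly empty, and $C,D,E$ denote infinite ones. We write $x>s$ if $x$ lies after every term of $s$. The concatenation $s^\frown t$ is defined only when it is a block sequence. We identify a block with the corresponding one-term sequence.

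For a finite or infinite block sequence $X$:

- $FU(X)$ is the set of nonempty finite unions of terms of $X$;
- $[X]$ is the set of finite block sequences with terms in $FU(X)$, including $\emptyset$.

Note that $[s]$ is finite. We say that $E$ *refines* $D$, written $E\le D$, if $FU(E)\subseteq FU(D)$. The tail of $D$ formed by its terms $x>s$ is denoted $D/s$. In [FN], $[D]$ is written $\mathcal B^{<\omega}(D)$ and $\le$ is written $<$.

A *family* is a set of finite block sequences. It is *thin* if no member is a proper initial segment of another. It is a *tree* if it contains $\emptyset$ and is closed under initial segments. It is *hereditary* if it includes $[s]$ whenever it contains $s$. The largest hereditary subfamily of a tree $\mathcal F$ is $\mathcal F_h=\{s:[s]\subseteq\mathcal F\}$.

For $\xi<\omega_1$, the block Schreier family $\mathcal B^\xi$ consists of the block sequences $(x_1,\dots,x_k)$ such that $\{\min x_1,\dots,\min x_k\}$ belongs to the thin Schreier family of order $\xi$. We recall the definition of the latter in Section 4.

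**Theorem A** ([FN, Theorem 1.8]). *For every family $\mathcal F$, every $D$ and every $\xi<\omega_1$, there is $E\le D$ such that $\mathcal B^\xi\cap[E]$ is contained in $\mathcal F$ or disjoint from $\mathcal F$.*

The second theorem says which alternative holds when $\mathcal F$ is a tree. "For all late $x$" will mean "whenever $\min x$ is sufficiently large". For a hereditary family $H$, put
$$\partial_EH=\{s\in H\cap[E]:\ s^\frown x\in H\text{ for all late }x\in FU(E)\}.$$
This is the derivative of [FN], because a set of blocks contains no infinite block sequence exactly when its minima are bounded. Iterate it, starting from $\partial_E^0H=H\cap[E]$ and intersecting at limits. The *strong Cantor–Bendixson index* $\operatorname{ind}_E(H)$ is the least $\alpha$ with $\partial_E^\alpha H=\emptyset$.

A family is *pointwise closed* if it is closed in the product topology on the power set of the set of blocks. Here a sequence is identified with its set of terms.

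**Theorem B** ([FN, Theorem 3.3], sharpened). *Let $\mathcal F$ be a tree, let $D$ be given, and put $H=\mathcal F_h\cap[D]$.*

1. *If $H$ is not pointwise closed, then $[E]\subseteq\mathcal F$ for some $E\le D$.*
2. *If $H$ is pointwise closed, then $\zeta=\sup_{E\le D}\operatorname{ind}_E(H)$ is countable, and the following hold for $\xi<\omega_1$.*
   - (i) *If $\xi+1<\zeta$, then $\mathcal B^\xi\cap[E]\subseteq\mathcal F$ for some $E\le D$.*
   - (ii) *If $\xi\ge\zeta$, then every $C\le D$ has a refinement $E$ with $\mathcal B^\xi\cap[E]\cap\mathcal F=\emptyset$. Equivalently, every member of $\mathcal F\cap[E]$ is a proper initial segment of a member of $\mathcal B^\xi$.*

In [FN], part (ii) for trees requires $\xi>\zeta$. For $\xi=\zeta$ and for $\xi+1=\zeta$, only the dichotomy of Theorem A is asserted there.

## 2. Earlier proofs and what is new

The case $\xi=1$ of Theorem A is Hindman's theorem [H], and the case of finite $\xi$ is due to Milliken [M] and Taylor [Ta]. Since $\mathcal B^\xi$ is thin, the general case also follows from Milliken's block version of the Nash-Williams theorem [M]. The complete proofs known to me are of two kinds.

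**Combinatorial proofs** first establish Hindman's theorem. They then lift it by a diagonal argument, combined with either combinatorial forcing [M, Tod] or induction on $\xi$ [FN]. The simplest elementary proofs of Hindman's theorem that I know are those of Baumgartner [B] and Towsner [Tow]; see [LP] for a recent list of proofs. Baumgartner uses a partition lemma for large sets, a finite covering lemma, an extension lemma deduced from these, and a recursion through nested ambient sequences. Towsner uses four lemmas on half-matches and full-matches, induction on the number of colours, and König's lemma.

**Ultrafilter proofs** use the Galvin–Glazer method [HS]. They prove a dichotomy for trees branching in an idempotent ultrafilter and extract a block sequence from such a tree; see [Tod]. This is short once the idempotent is available. Obtaining it requires ultrafilters, their semigroup structure, compactness and the Ellis–Numakura lemma.

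For Theorem B, the proof in [FN] develops canonical representations, computes the index of the hereditary closure of $\mathcal B^\xi$, compares Schreier families of different orders, and treats hereditary families before trees. It invokes Theorem A once for (i) and three times for (ii).

The contributions of this paper are the following.

1. **The diagonal lemma also proves Hindman's theorem.** The combinatorial proofs need a diagonal argument for the lifting in any case. We apply it at the very start. One witness then suffices to show that a set is large, and Hindman's theorem follows in two paragraphs inside a fixed ambient sequence. The partition lemma, the covering lemma and Baumgartner's nested recursion are no longer needed. Section 3 quotes no theorem and uses no ultrafilters, compactness, Zorn's lemma or ordinals.
2. **A direct rank comparison proves Theorem B.** Lemma 5 replaces the intermediate results listed above, and Theorem A is used once.
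3. **The case $\xi=\zeta$ is decided for trees.** Trees thus have the threshold that [FN, Theorem 3.1] gives for hereditary families.

Several ingredients are borrowed. Lemma 1 is the standard diagonalization of Nash-Williams [NW] and Galvin–Prikry [GP], and the step from Lemma 2 to Theorem 3 follows Nash-Williams. Largeness, the pairing of consecutive blocks, and the use of an auxiliary sequence come from Baumgartner. The recursion behind Lemma 4 is Farmaki's [F, Proposition 1.7]. All of these are proved below. The simplification claimed is in length and prerequisites, not in reverse-mathematical strength.

## 3. The partition theorem

A family is **large in $D$** if it meets $[E]$ for every $E\le D$. In particular, a set of blocks is large in $D$ if it meets $FU(E)$ for every $E\le D$.

If a family is large in $D$ and some tail of $C$ refines $D$, then it is large in $C$. Indeed, every refinement of $C$ has a tail that refines $D$.

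**Lemma 1 (one witness suffices).** *Let a family $\mathcal A_s$ be given for each $s$. Every $D$ has a refinement $C$ such that, for all $s\in[C]$,*
$$\mathcal A_s\cap[C/s]\ne\emptyset\quad\Longrightarrow\quad\mathcal A_s\text{ is large in }C.$$

*Proof.* We choose the terms $c_1,c_2,\dots$ of $C$ from a reservoir $R$, initially $D$. At stage $n\ge0$, go through the finitely many $s\in[c_1,\dots,c_n]$. Whenever $\mathcal A_s$ is not large in $R$, replace $R$ by a refinement $R'$ with $\mathcal A_s\cap[R']=\emptyset$. At the end of the stage, remove the first term of the reservoir and call it $c_{n+1}$.

Given $s\in[C]$, take the least $n$ with $s\in[c_1,\dots,c_n]$. Then $C/s=(c_{n+1},c_{n+2},\dots)$ refines the reservoir as it stood just after $s$ was treated at stage $n$. So either $\mathcal A_s$ misses $[C/s]$, or it is large in that reservoir and hence in $C$. ∎

**Lemma 2 (Hindman's theorem).** *If a set $A$ of blocks is large in $D$, then $FU(E)\subseteq A$ for some $E\le D$.*

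*Proof.* Obtain $C\le D$ by applying Lemma 1 to the sets
$$A_s=\{x\in A:\ x>s\text{ and }u\cup x\in A\text{ for all }u\in FU(s)\}.$$
Suppose that $s\in[C]$ and $A_s$ is large in $C$. Applying largeness to tails of $C$, choose $x_1<x_2<\cdots$ in $A_s\cap FU(C)$. By largeness again, $A_s$ contains a finite union of the blocks
$$x_1\cup x_2,\quad x_3\cup x_4,\quad\dots$$
Write this union as $d\cup x$, where $x$ is the last $x_i$ used and $d$ is the union of the others. The pairing ensures that $d\neq\emptyset$. Both $x$ and $d\cup x$ lie in $A_s$, so $x\in A_{s^\frown d}$. This one witness makes $A_{s^\frown d}$ large in $C$.

Starting from $A_\emptyset=A$ and repeating this step, we get $C'=(d_1,d_2,\dots)\le C$ such that every $A_{(d_1,\dots,d_n)}$ is large in $C$. Since $A_t\supseteq A_s$ for $t\in[s]$, every $A_t$ with $t\in[C']$ is large in $C$, and therefore meets $FU(C')$. So we can choose successively
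$$e_{n+1}\in A_{(e_1,\dots,e_n)}\cap FU(C')\qquad(n\ge0).$$
Then $E=(e_1,e_2,\dots)\le D$, and $FU(E)\subseteq A$ by the definition of the sets $A_s$. ∎

**Theorem 3.** *Let $\mathcal B$ be thin and $\mathcal A\subseteq\mathcal B$. Every $D$ has a refinement $E$ such that $\mathcal A\cap[E]=\emptyset$ or $\mathcal B\cap[E]\subseteq\mathcal A$.*

*Proof.* Obtain $C\le D$ by applying Lemma 1 to $\mathcal A_s=\{t:s^\frown t\in\mathcal A\}$. Let $T$ be the set of initial segments, proper or not, of members of $\mathcal A\cap[C]$. If $T$ is empty, take $E=C$. Otherwise $\emptyset\in T$.

Let $s\in T\setminus\mathcal A$. Then $\mathcal A_s$ meets $[C/s]$, so it is large in $C$. Also $\emptyset\notin\mathcal A_s$. Thus, for every $C'\le C$, there is a nonempty $t\in\mathcal A_s\cap[C']$, and its first term $x$ satisfies $s^\frown x\in T$. Hence the set
$$N_s=\{x>s:\ s^\frown x\notin T\}$$
includes no $FU(C')$ with $C'\le C$. By Lemma 2, $N_s$ is large in no refinement of $C$.

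Apply Lemma 1 to $C$ and the sets $N_s$, taking $N_s=\emptyset$ for $s\notin T\setminus\mathcal A$. We get $E\le C$ such that
$$s\in T\setminus\mathcal A\ \text{ and }\ s^\frown x\in[E]\quad\Longrightarrow\quad s^\frown x\in T.$$
Let $b\in\mathcal B\cap[E]$. By thinness, no proper initial segment of $b$ lies in $\mathcal A$, so induction along $b$ gives $b\in T$. Thus $b$ is an initial segment of a member of $\mathcal A$. By thinness it equals that member. ∎

Theorem A is the case $\mathcal B=\mathcal B^\xi$, $\mathcal A=\mathcal F\cap\mathcal B^\xi$. The only property of $\mathcal B^\xi$ it needs is thinness, which we check next.

## 4. The Schreier families

For each countable limit ordinal $\lambda$, fix successor ordinals $\lambda_n$ strictly increasing to $\lambda$. The thin Schreier families $\mathcal S_\xi$ of finite subsets of $\mathbb N$, called $\mathcal A_\xi$ in [FN, Definition 1.1], are defined as follows.

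- $\mathcal S_0=\{\emptyset\}$, and $\mathcal S_1$ consists of the singletons.
- If $\xi=\omega^{a_1}+\dots+\omega^{a_k}$ with $k\ge2$ and $a_1\ge\dots\ge a_k\ge0$, then $\mathcal S_\xi$ consists of the unions of sets $u_k<\dots<u_1$ with $u_i\in\mathcal S_{\omega^{a_i}}$.
- A set with minimum $n$ lies in $\mathcal S_{\omega^{\beta+1}}$ if and only if it lies in $\mathcal S_{\omega^\beta\cdot n}$.
- For limit $\lambda$, a set with minimum $n$ lies in $\mathcal S_{\omega^\lambda}$ if and only if it lies in $\mathcal S_{\omega^{\lambda_n}}$.

Only $\mathcal S_0$ contains $\emptyset$. The next lemma restates this definition as a countdown from $\xi$ to $0$.

**Lemma 4.** *For each $\xi<\omega_1$ there is a function $o$ on finite block sequences, with values in $\{-1\}\cup[0,\xi]$, such that $o(\emptyset)=\xi$, $\mathcal B^\xi=\{s:o(s)=0\}$, and:*

- (a) *if $o(s)>0$ then $0\le o(s^\frown x)<o(s)$, and otherwise $o(s^\frown x)=-1$;*
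- (b) *if $0\le\alpha<o(s)$, then $o(s^\frown x)\ge\alpha$ for all late $x$;*
- (c) *$o(s)$ depends only on the minima of the terms of $s$.*

*Proof.* For $0<\eta<\omega_1$ and $n\in\mathbb N$, define $\eta\langle n\rangle$ recursively by
$$1\langle n\rangle=0,\qquad(\gamma+\omega^a)\langle n\rangle=\gamma+\omega^a\langle n\rangle,$$
$$\omega^{\beta+1}\langle n\rangle=(\omega^\beta\cdot n)\langle n\rangle,\qquad\omega^\lambda\langle n\rangle=\omega^{\lambda_n}\langle n\rangle.$$
In the second clause, $\omega^a$ is the last term of the normal form and $\gamma>0$ is the sum of the others.

These clauses match the four clauses defining $\mathcal S_\eta$. Induction on $\eta$ gives $\eta\langle n\rangle<\eta$ and, for finite $u\subseteq\{n+1,n+2,\dots\}$,
$$\{n\}\cup u\in\mathcal S_\eta\iff u\in\mathcal S_{\eta\langle n\rangle}.\tag{1}$$
For the second clause, note that $\omega^a\langle n\rangle<\omega^a$, so the normal form of $\gamma+\omega^a\langle n\rangle$ is that of $\gamma$ followed by that of $\omega^a\langle n\rangle$.

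Moreover, if $\alpha<\eta$, then $\eta\langle n\rangle\ge\alpha$ for all sufficiently large $n$. This is trivial in the first clause and follows by induction in the second. In the third, $\omega^{\beta+1}\langle n\rangle\ge\omega^\beta\cdot(n-1)$. In the fourth, write $\lambda_n=\mu_n+1$. The same inequality gives $\omega^\lambda\langle n\rangle\ge\omega^{\mu_n}$ for $n\ge2$, and $\mu_n$ increases to $\lambda$.

Now put $o(\emptyset)=\xi$. Put $o(s^\frown x)=o(s)\langle\min x\rangle$ if $o(s)>0$, and $o(s^\frown x)=-1$ otherwise. Then (a)–(c) hold, and repeated use of (1) gives $\mathcal B^\xi=\{s:o(s)=0\}$. ∎

By (a), $\mathcal B^\xi$ is thin. **This completes the proof of Theorem A.**

## 5. The index criterion

Fix a tree $\mathcal F$, a sequence $D$, and $\xi<\omega_1$ with its function $o$. Put $H=\mathcal F_h\cap[D]$. The next lemma uses no partition theorem.

**Lemma 5.** *Let $E\le D$, and write $H^\alpha=\partial_E^\alpha H$.*

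1. *If $\mathcal B^\xi\cap[E]\subseteq\mathcal F$, then $H^\xi\ne\emptyset$.*
2. *If $H^{\xi+1}\ne\emptyset$, then $\mathcal B^\xi\cap[E']\subseteq\mathcal F$ for some $E'\le E$.*

*Proof of 1.* Put
$$K_\alpha=\{s\in[E]:\ o(t)\ge\alpha\text{ for all }t\in[s]\}.$$
Since $\emptyset\in K_\xi$, it suffices to prove $K_\alpha\subseteq H^\alpha$ by induction on $\alpha$.

By (a), any $t\in[E]$ with $o(t)\ge0$ extends to a member of $\mathcal B^\xi\cap[E]$: append terms of $E$ until $o$ reaches $0$. As $\mathcal F$ is a tree, $t\in\mathcal F$. Hence $K_0\subseteq H^0$. The limit step is immediate.

Suppose $K_\alpha\subseteq H^\alpha$, and let $s\in K_{\alpha+1}\subseteq K_\alpha$. Every member of $[s^\frown x]$ either has the form $t^\frown x$ with $t\in[s]$, or has the same minima as a member of $[s]$. Since $[s]$ is finite, (b) and (c) give $s^\frown x\in K_\alpha$ for all late $x\in FU(E)$. Thus $s\in H^{\alpha+1}$.

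*Proof of 2.* Each $H^\alpha$ is hereditary, by induction, because $t\in[s]$ implies $t^\frown x\in[s^\frown x]$ for $x>s$. So $\emptyset\in H^{\xi+1}$.

Call $s$ *safe* if $o(s)\ge0$ and $s\in H^{o(s)+1}$. Then $\emptyset$ is safe. If $s$ is safe and $o(s)>0$, then for all late $x\in FU(E)$ we have
$$s^\frown x\in H^{o(s)}\subseteq H^{o(s^\frown x)+1},$$
so $s^\frown x$ is safe. The exceptional $x\in FU(E/s)$ have bounded minima, so they form a set that is large in no sequence.

Apply Lemma 1 to $E$ and these exceptional sets, using the empty set for all other $s$. We get $E'\le E$ such that $s^\frown x\in[E']$ is safe whenever $s$ is safe and $o(s)>0$. By induction along its initial segments, every member of $\mathcal B^\xi\cap[E']$ is safe, and so lies in $H\subseteq\mathcal F$. ∎

**Proof of Theorem B.** Suppose that a set $X$ of blocks lies in the closure of $H$ but not in $H$. Every finite subset of $X$ is contained in a member of $H$, and so belongs to $H$ by heredity. Hence $X$ is infinite, and its members form a block sequence $E\le D$ whose finite initial segments all lie in $H$. By heredity, $[E]\subseteq H\subseteq\mathcal F$. This proves part 1.

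Now let $H$ be closed. It has no infinite branch, since the union of such a branch would lie in its closure. So the countable tree $H$ has a rank function
$$r(s)=\sup\{r(s^\frown x)+1:\ s^\frown x\in H\}$$
with countable values. By induction on $\alpha$, $s\in\partial_E^\alpha H$ implies $r(s)\ge\alpha$. Therefore $\zeta\le r(\emptyset)+1<\omega_1$.

(i) If $\xi+1<\zeta$, then $\partial_E^{\xi+1}H\ne\emptyset$ for some $E\le D$. Apply Lemma 5(2).

(ii) Let $\xi\ge\zeta$ and $C\le D$, and take $E\le C$ from Theorem A. If $\mathcal B^\xi\cap[E]\subseteq\mathcal F$, then Lemma 5(1) gives $\operatorname{ind}_E(H)>\xi\ge\zeta$, which is impossible. So $\mathcal B^\xi\cap[E]\cap\mathcal F=\emptyset$.

Finally, by (a), a sequence $s$ is a proper initial segment of a member of $\mathcal B^\xi$ exactly when $o(s)>0$. Otherwise it has an initial segment in $\mathcal B^\xi$. Since $\mathcal F\cap[E]$ is a tree, the two formulations in (ii) are equivalent. ∎

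**Remark.** The index cannot in general decide the one remaining case $\xi+1=\zeta$, as [FN] observes. For example, the hereditary families
$$\{\emptyset\}\cup\{(x_1,\dots,x_k):k\le\min x_1\}\quad\text{and}\quad\{\emptyset\}\cup\{(x_1,\dots,x_k):k<\min x_1\}$$
both have index $\omega+1$ on every $E$. The first includes $\mathcal B^\omega$, and the second is disjoint from it.

## References

[B] J. E. Baumgartner, A short proof of Hindman's theorem, *J. Combin. Theory Ser. A* 17 (1974), 384–386.

[F] V. Farmaki, Ramsey and Nash-Williams combinatorics via Schreier families, arXiv:math/0404014.

[FN] V. Farmaki and S. Negrepontis, Block combinatorics, arXiv:math/0406188.

[GP] F. Galvin and K. Prikry, Borel sets and Ramsey's theorem, *J. Symbolic Logic* 38 (1973), 193–198.

[H] N. Hindman, Finite sums from sequences within cells of a partition of $N$, *J. Combin. Theory Ser. A* 17 (1974), 1–11.

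[HS] N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., De Gruyter, 2012.

[LP] L. Liu and L. Patey, Hindman's theorem does not code $\emptyset^{(\omega)}$ in one application, arXiv:2607.17666.

[M] K. R. Milliken, Ramsey's theorem with sums or unions, *J. Combin. Theory Ser. A* 18 (1975), 276–290.

[NW] C. St. J. A. Nash-Williams, On well-quasi-ordering transfinite sequences, *Proc. Cambridge Philos. Soc.* 61 (1965), 33–39.

[Ta] A. D. Taylor, A canonical partition relation for finite subsets of $\omega$, *J. Combin. Theory Ser. A* 21 (1976), 137–146.

[Tod] S. Todorcevic, *Introduction to Ramsey Spaces*, Annals of Mathematics Studies 174, Princeton University Press, 2010.

[Tow] H. Towsner, A simple proof and some difficult examples for Hindman's theorem, *Notre Dame J. Formal Logic* 53 (2012), 53–65; arXiv:0906.3885.
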